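\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\k{\Bbbk}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}
\def\calU{\mathcal{U}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\uAs}{uAs}
\DeclareMathOperator{\ncHyperCom}{ncHyperCom}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

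\begin{document}

\title[Classification of noncommutative cohomological field theories]{Complex associahedra, star products, and the classification\\ of noncommutative cohomological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the noncommutative cohomological field theories of Dotsenko, Shadrin and Vallette whose product has a unit. Over any field, and with no semisimplicity assumption, such a theory is the same thing as a star product. The correspondence is given by torus localisation on the toric varieties of Loday's associahedra, and it turns the Givental action into gauge equivalence, so Givental orbits are equivalence classes of formal deformations of an associative algebra. As consequences, we obtain a noncommutative Teleman theorem and a cyclic structure on the operad of unital theories. Every theory without a unit embeds into a unital one. We also prove a topological version, which complexifies Stasheff's recognition principle: a unital action of the complex associahedra on an object of a monoidal $\infty$-category is a family of $E_1$-structures with a fixed unit, parametrised by $\mathbb{CP}^\infty$.
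\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Associahedra entered topology as a tool for recognising loop spaces: an action of the operad they form is a product that is associative up to coherent homotopies \cite{St}. Cohomological field theories entered geometry as axioms for Gromov--Witten invariants \cite{KM}; in genus zero, they are algebras over the homology of the Deligne--Mumford operad. They are acted on by the Givental group \cite{Gi}, and the main structural result about them is the theorem of Teleman \cite{Te}, by which every semisimple theory is a Givental transform of its topological part.

These two subjects meet in the work of Dotsenko, Shadrin and Vallette \cite{DSV}. The complex toric varieties $\calB(n)$ of Loday's associahedra \cite{Lo}, which are examples of brick manifolds \cite{Es}, form a nonsymmetric (ns) operad $\calB$. An algebra over its homology $\ncHyperCom$ is called a \emph{noncommutative cohomological field theory} (ncCohFT). Explicitly, it is a vector space $A$ with operations $\nu=\nu_n\colon A^{\otimes n}\to A$, $n\ge2$, that satisfy, for $1<i<n$, the noncommutative WDVV equations
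\begin{equation}\label{eq:WDVV}
\sum_{j=1}^{i-1}\nu\big(a_1,\ldots,\nu(a_j,\ldots,a_i),\ldots,a_n\big)=
\sum_{j=i+1}^{n}\nu\big(a_1,\ldots,\nu(a_i,\ldots,a_j),\ldots,a_n\big).
\end{equation}
It is shown in \cite{DSV} that the formal features of the classical theory, including the Givental action, persist in this setting. That work leaves open what these theories actually are: it provides neither a natural source of them, comparable to Gromov--Witten theory, nor a classification, comparable to Teleman's theorem. Besides, the operad $\ncHyperCom$ is not cyclic, which was seen in \cite{DSV,DKL} as an obstacle to scalar products and to higher genera.

In this paper, we answer these questions by showing that \emph{a noncommutative cohomological field theory with a unit is the same thing as a deformation quantisation}. Let $*_z$ be a star product on $A$, that is, an associative product depending formally on a parameter $z$ \cite{BFFLS,Ge}. We prove that the operations
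\begin{equation}\label{eq:loc}
\nu_n(a_1,\ldots,a_n)=\left.\sum_{t}\frac{t\,(a_1*_{z_1}a_2*_{z_2}\cdots*_{z_{n-1}}a_n)}{\prod_{e}(z_{e'}-z_{e''})}\ \right|_{z_1=\cdots=z_{n-1}=0}
\end{equation}
are well defined and satisfy \eqref{eq:WDVV}. Here $t$ runs over the planar binary trees, viewed as ways to place parentheses, and $e$ runs over the internal edges of $t$, the end $e'$ being closer to the root than the end $e''$. Conversely, if $\nu$ is any solution of \eqref{eq:WDVV} and the product $\nu_2$ has a unit $1$, then
\begin{equation}\label{eq:inverse}
a*_zb=\sum_{k\ge0}z^k\,\nu_{k+2}(a,\underbrace{1,\ldots,1}_{k},b)
\end{equation}
is a star product. Our first main result, Theorem~\ref{th:main}, says that these formulas are mutually inverse bijections between star products with unit $1$ and ncCohFTs with unit $1$. It holds over any field and in any dimension.

Under this correspondence, the Givental action becomes gauge equivalence of star products. Hence the Givental orbits of theories with a given unital algebra $A$ are the equivalence classes of formal deformations of $A$ (Theorem~\ref{th:orbits}). For separable algebras, this is the exact analogue of Teleman's theorem. For the algebra of functions on a manifold, the orbits are classified by formal Poisson structures, in view of Kontsevich's theorem \cite{Ko}. The correspondence also shows that $\ncHyperCom$ becomes cyclic once a unit is adjoined. Without a unit we do not obtain a bijection, but \eqref{eq:loc} remains the general solution of \eqref{eq:WDVV}, in the sense that every solution is the restriction of such a one to a subspace (Theorem~\ref{th:embedding}).

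The parameter $z$ has a topological origin: it is the generator of the cohomology of $\mathbb{CP}^\infty$. Our second main result, Theorem~\ref{th:recognition}, is a recognition principle for the operad $\calB$ itself. For an object $X$ of any monoidal $\infty$-category, it gives an equivalence of spaces
\begin{equation}\label{eq:recognition}
\left\{\begin{array}{c}\text{$\calB$-algebra structures on $X$ whose}\\ \text{product has a homotopy unit}\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{points $e\colon\mathbf{1}\to X$, together with a}\\ \text{$\mathbb{CP}^\infty$-family of $E_1$-structures on $(X,e)$}\end{array}\right\}.
\end{equation}
The same holds for real brick manifolds and $\mathbb{RP}^\infty$. Stasheff's case is recovered by passing to non-negative points, which form the associahedra on one side and an infinite simplex on the other.

Several earlier works contain hints in this direction. Dotsenko, Shadrin and Tamaroff \cite{DST} found that trivialising a circle action by derivations yields infinitely many binary operations subject to associativity equations. In the commutative case, Dotsenko, Hoefel, Shadrin and Solomadin \cite{DHSS} realised that structure by Davis--Januszkiewicz spaces. Our Proposition~\ref{prop:equivariant} is a nonsymmetric, fixed point version of their picture; the converse passage, from theories to star products, appears to be new. The operad of primitive elements of compatible associative bialgebras, found by M\'arquez \cite{Ma}, turns out to be $\ncHyperCom$, and his enveloping construction underlies Theorem~\ref{th:embedding}. Finally, the classical notion of a homotope of an algebra is used throughout, and our homotopical arguments rely on the work of Muro \cite{Mu1,Mu2,Mu3}.

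\subsection*{Layout}
In Section~\ref{sec:background}, we recall what we need about brick manifolds. In Section~\ref{sec:star}, we construct a theory from a star product and identify the Givental action with gauge equivalence. Section~\ref{sec:classification} contains the classification of unital theories and its consequences, and Section~\ref{sec:nonunital} treats theories without a unit. In Section~\ref{sec:recognition}, which is independent of Sections~\ref{sec:star}--\ref{sec:nonunital}, we prove the recognition principle.

\section{Background and notation}\label{sec:background}

Vector spaces and cohomology groups are taken over an arbitrary field $\k$. We use ungraded vector spaces. For graded ones, one gives $z$ the homological degree $-2$; all our operations are then even and keep their arguments in order, so no signs arise. Trees are planar and rooted, each vertex has at least two inputs, and ``edge'' means ``internal edge''. The two ends of an edge $e$ are denoted $e'$ and $e''$, where $e'$ is the one closer to the root.

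\subsection{Brick manifolds}\label{sec:brick}

We put $\Gap(n)=\{1,\ldots,n-1\}$, where the \emph{gap} $g$ lies between the inputs $g$ and $g+1$. An \emph{interval} is a non-empty set of consecutive gaps. In a tree with $n$ leaves, the gap $g$ belongs to the vertex where the paths from the leaves $g$ and $g+1$ to the root meet. In particular, we identify the vertices of a binary tree with the gaps.

We recall the following facts from \cite[Sec.~5 and App.~A]{DSV}, where annihilators of our lines are used. A point of $\calB(n)$ is a collection of lines $\ell_J\subset\mathbb{C}^J$, one for each interval $J$, such that the coordinate projection maps $\ell_{J'}$ into $\ell_J$ whenever $J\subset J'$. This is a smooth projective toric variety, of dimension $n-2$ for $n\ge2$, associated with Loday's associahedron. The map $\calB(n)\to\mathbb{P}^{n-2}$ given by $\ell_{\Gap(n)}$ is birational. The torus $T=(\mathbb{C}^\times)^{\Gap(n)}$ acts on $\calB(n)$, and its diagonal acts trivially.

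To define the composition $\circ_i\colon\calB(k)\times\calB(l)\to\calB(k+l-1)$, identify $\Gap(l)$ with the interval $I=\{i,\ldots,i+l-2\}$, and $\Gap(k)$ with its complement. For $J\subset I$, the line $\ell_J$ of the composite is taken from the second factor. For any other $J$, it is the line $\ell_{J\setminus I}\subset\mathbb{C}^{J\setminus I}\subset\mathbb{C}^J$ of the first factor. Composing along a tree $s$ gives a $T$-equivariant closed embedding
\[
\xi_s\colon\prod_{v\in s}\calB(n_v)\to\calB(n),
\]
where $n_v$ is the number of inputs of the vertex $v$. The images under the maps $\xi_s$ of the products of the open orbits are the $T$-orbits of $\calB(n)$, each occurring once. Thus the fixed points are indexed by binary trees $t$. At such a point, $\ell_J$ is the coordinate line of the unique gap $r_t(J)\in J$ that is closest to the root of $t$.

\subsection{Equivariant cohomology}

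Let $h_J$ be the equivariant first Chern class of $\ell_J^*$, and let $z_g=h_{\{g\}}$. Then $H^\bullet_T(\mathrm{pt})=\k[z_1,\ldots,z_{n-1}]$, and $h_J$ restricts to $z_{r_t(J)}$ at the fixed point $t$. The invariant curve through $t$ obtained by contracting an edge $e$ is $\mathbb{P}(\mathbb{C}^{\{e',e''\}})$, so the tangent weights at $t$ are the differences $z_{e'}-z_{e''}$.

For a vector space $V$, we write $H_T(n;V)=\prod_dH_T^{2d}(\calB(n))\otimes V$. We need the following standard facts.

\begin{proposition}[\cite{AF,Pa}]\label{prop:GKM}
Restriction to fixed points identifies $H_T(n;V)$ with the space of families of power series $f_t\in V[[z_1,\ldots,z_{n-1}]]$, indexed by binary trees, such that
\begin{equation}\label{eq:GKM}
f_t|_{z_g=z_{g'}}=f_{t'}|_{z_g=z_{g'}}
\end{equation}
whenever $t$ and $t'$ become equal after contracting an edge between $g$ and $g'$ in each of them. Restriction to fixed points is also injective for products of brick manifolds. We have
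\[
\int_{\calB(n)}f=\sum_t\frac{f_t}{\prod_{e\in t}(z_{e'}-z_{e''})}.
\]
The restriction of a push-forward $\xi_{s*}\beta$ to $t$ vanishes unless $t$ refines $s$. In that case it is $\beta_t\prod_e(z_{e'}-z_{e''})$, where $e$ runs over the edges of $t$ that are not contracted in $s$.
\end{proposition}

The first statement is the description of equivariant cohomology by piecewise polynomial functions. It is valid for all coefficients, as one sees from the monomial basis of the Stanley--Reisner ring. Continuity need only be checked across walls, because the star of each cone of a complete fan is connected through walls.

The map to ordinary cohomology kills the classes $z_g$ and commutes with pull-backs and push-forwards. The $\psi$-classes of \cite[Sec.~6.1]{DSV} are the images of the equivariant classes
\[
\psi_0=h_{\Gap(n)},\qquad\psi_1=-z_1,\qquad\psi_j=h_{\{j-1,j\}}-z_{j-1}-z_j\quad(1<j<n),\qquad\psi_n=-z_{n-1}.
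\]
If $r$ is the root vertex of a binary tree $t$, and $v(j)$ is the vertex carrying the leaf $j$, then
\begin{equation}\label{eq:psi}
(\psi_0)_t=z_r,\qquad(\psi_j)_t=-z_{v(j)}.
\end{equation}

\subsection{Noncommutative CohFTs and the Givental action}

A \emph{ncCohFT} on $A$ is a collection of classes $\Omega_n\in H^\bullet(\calB(n))\otimes\Hom(A^{\otimes n},A)$, $n\ge2$, with the factorisation property
\[
(\circ_i)^*\Omega_{k+l-1}=\Omega_k\circ_i\Omega_l.
\]
By \cite[Sec.~5.1 and~6.2]{DSV}, the formula $\nu_n=\int\Omega_n$ is a bijection between ncCohFTs and solutions of \eqref{eq:WDVV}. The product $ab=\nu_2(a,b)$ is associative, and we call the theory \emph{unital} if this product has a unit. Nothing is required of the higher operations. Each associative algebra defines a \emph{topological} theory, in which $\nu_n=0$ for $n\ge3$.

The \emph{Givental group} is $\calG_A=\id+z\End(A)[[z]]$. For $R\in\calG_A$, we define $(R.\Omega)_n$ as in \cite{PPZ}. It is the sum over all trees $s$ of the push-forward under $\xi_s$ of the composite which has $\Omega_{n_v}$ at each vertex $v$, the operator $R(\psi_0)$ at the root, the operator $R^{-1}(-\psi)$ at each leaf, and the operator
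\begin{equation}\label{eq:edge}
\frac{\id-R^{-1}(-\psi')R(\psi'')}{\psi'+\psi''}
\end{equation}
on each edge $e$. Here $\psi$ is the class of the leaf at the vertex carrying it, $\psi'$ is the class of the input $e$ of the vertex $e'$, and $\psi''$ is the class $\psi_0$ of the vertex $e''$. For $R(z)=\id-\varepsilon\,r(-z)$, the term linear in $\varepsilon$ is the Lie algebra action of $r(z)$ defined in \cite[Sec.~6.2]{DSV}.

\section{Noncommutative cohomological field theories via star products}\label{sec:star}

In this section, we observe that associativity of a star product is exactly the continuity condition \eqref{eq:GKM}. This produces a theory from every star product, and makes the Givental action transparent.

\subsection{The localisation formula}

\begin{definition}
A \emph{star product} on $A$ is a series $a*_zb=\sum_{k\ge0}z^k\mu_k(a,b)$ of bilinear operations which defines an associative $\k[[z]]$-bilinear product on $A[[z]]$. It is called a \emph{deformation} of the algebra $(A,\mu_0)$. For a binary tree $t$ with $n$ leaves, we denote by
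\[
t(*)\in\Hom(A^{\otimes n},A)[[z_1,\ldots,z_{n-1}]]
\]
the composite along $t$ in which the vertex $g$ carries the product $*_{z_g}$.
\end{definition}

An \emph{equivariant ncCohFT} is a collection of classes in $H_T(n;\Hom(A^{\otimes n},A))$, $n\ge2$, with the factorisation property.

\begin{proposition}\label{prop:equivariant}
For every star product, the families $\Omega^T_n(*)=(t(*))_t$ form an equivariant ncCohFT. Every equivariant ncCohFT arises in this way from a unique star product.
\end{proposition}

\begin{proof}
Let $t$ and $t'$ be as in \eqref{eq:GKM}, with $g<g'$. The composites $t(*)$ and $t'(*)$ differ by replacing a subexpression $(x*_{z_g}y)*_{z_{g'}}w$ with $x*_{z_g}(y*_{z_{g'}}w)$, so they agree for $z_g=z_{g'}$. The factorisation property can be checked at fixed points. There it says that grafting of trees corresponds to composition of operations, which holds by definition.

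Conversely, the binary part of an equivariant theory is a series $*_z$ of bilinear operations. By factorisation, the theory restricts to $t(*)$ at every fixed point $t$. Condition \eqref{eq:GKM} for $n=3$ says that $*_z$ is associative.
\end{proof}

We denote by $\Omega(*)$ the image of $\Omega^T(*)$ in ordinary cohomology. It is a ncCohFT, and its operations are given by \eqref{eq:loc}. For example,
\[
\nu_2=\mu_0,\qquad\nu_3(a,b,c)=\mu_1(a,bc)-\mu_1(a,b)c.
\]
Only the terms of degree $n-2$ of the series $t(*)$ contribute to $\nu_n$. Moreover, $\nu_n$ is a universal linear combination of composites of the operations $\mu_k$. Indeed, the integral is a linear functional on the families of polynomials of degree $n-2$ satisfying \eqref{eq:GKM}, and we may extend it to all families.

\begin{example}
Let $\k=\mathbb{R}$, let $\omega$ be a bilinear form on a lattice $\Lambda$, and consider the Moyal product $x^\alpha*_zx^\beta=e^{z\omega(\alpha,\beta)}x^{\alpha+\beta}$ on the group algebra of $\Lambda$. Write $[i,j)=\{i,\ldots,j-1\}$. The inputs $i<j$ meet at the vertex $r_t([i,j))$ of $t$, so
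\[
\Omega_n(x^{\alpha_1},\ldots,x^{\alpha_n})=\exp\Big(\sum_{i<j}\omega(\alpha_i,\alpha_j)\,h_{[i,j)}\Big)\,x^{\alpha_1+\cdots+\alpha_n}.
\]
The polytope of the nef class $h_J$ is the standard simplex $\Delta_J$. Thus, when all $\omega(\alpha_i,\alpha_j)$ with $i<j$ are non-negative,
\[
\nu_n(x^{\alpha_1},\ldots,x^{\alpha_n})=\Vol\Big(\sum_{i<j}\omega(\alpha_i,\alpha_j)\,\Delta_{[i,j)}\Big)\,x^{\alpha_1+\cdots+\alpha_n},
\]
where $\Vol$ is the lattice volume in dimension $n-2$. In other words, the volume polynomials of associahedra studied by Postnikov \cite{Po} solve the noncommutative WDVV equations.
\end{example}

\subsection{Gauge equivalence and homotopes}

The group $\calG_A$ acts on star products by \emph{gauge equivalences}: $a*^Rb=R(R^{-1}a*R^{-1}b)$.

\begin{theorem}\label{th:gauge}
For every star product and every $R\in\calG_A$, we have $R.\Omega(*)=\Omega(*^R)$.
\end{theorem}

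\begin{proof}
Define $R.\Omega^T(*)$ by the same sum over trees, using equivariant classes. It suffices to show that its restriction to a fixed point $t$ is $t(*^R)$.

By Proposition~\ref{prop:GKM}, the trees $s$ that contribute correspond to subsets $E$ of the set of edges of $t$, the other edges being contracted. We compute the contribution of $E$ from \eqref{eq:psi}. Each vertex $g$ of $t$ carries $*_{z_g}$, the root carries $R(z_r)$, and the leaf $j$ carries $R^{-1}(z_{v(j)})$. An edge outside $E$ carries the identity. For an edge $e\in E$, we have $\psi'=-z_{e'}$ and $\psi''=z_{e''}$, so the product of \eqref{eq:edge} with the normal weight $z_{e'}-z_{e''}$ is
\[
R^{-1}(z_{e'})R(z_{e''})-\id.
\]
After summing over $E$, every edge carries $R^{-1}(z_{e'})R(z_{e''})$. Hence each vertex $g$ has $R(z_g)$ on its output and $R^{-1}(z_g)$ on both inputs. This composite is $t(*^R)$.
\end{proof}

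For $u\in A[[z]]$, the \emph{homotope} $(a,b)\mapsto a*u*b$ of a star product is again a star product.

\begin{proposition}\label{prop:homotope}
The ncCohFT of the homotope $a*u*b$ depends only on $*$ and on the constant term of $u$.
\end{proposition}

\begin{proof}
Take $u_1,\ldots,u_{n-1}\in A[[z]]$, and place the product $a*_{z_g}u_g(z_g)*_{z_g}b$ at the vertex $g$ of each binary tree. The resulting family satisfies \eqref{eq:GKM}, by associativity. Its class is additive in each $u_g$, and replacing $u_g$ by $zu_g$ multiplies it by $z_g$. Thus its image in ordinary cohomology depends only on the elements $u_g(0)$. It remains to put $u_1=\cdots=u_{n-1}=u$.
\end{proof}

\section{Classification of unital theories}\label{sec:classification}

In this section, we show that every unital theory comes from a star product, and we deduce the classification of Givental orbits.

\subsection{Reconstruction from the unit}

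We write $1^k$ for a string of $k$ units. Our first observation is that the unit is automatically flat in the two extreme slots.

\begin{proposition}\label{prop:flat}
In a unital ncCohFT, $\nu_n(1,a_2,\ldots,a_n)=0=\nu_n(a_1,\ldots,a_{n-1},1)$ for all $n\ge3$.
\end{proposition}

\begin{proof}
By symmetry, it is enough to prove the first equality. We use induction on $n$. Equation \eqref{eq:WDVV} in arity $n+1$, for $i=2$ and $a_1=1$, reads
\[
\nu_n(a_2,\ldots,a_{n+1})=\sum_{k=2}^{n}\nu_{n-k+2}\big(1,\nu_k(a_2,\ldots,a_{k+1}),a_{k+2},\ldots,a_{n+1}\big).
\]
The term $k=n$ cancels the left-hand side, and the terms with $2<k<n$ vanish by induction. Hence $\nu_n(1,a_2a_3,a_4,\ldots,a_{n+1})=0$, and we take $a_2=1$.
\end{proof}

Fix an element $1\in A$. We call a star product \emph{normalised} if $1$ is its unit.

\begin{theorem}\label{th:main}
The map $*\mapsto\Omega(*)$ is a bijection from normalised star products on $A$ to ncCohFTs on $A$ with unit $1$. Its inverse is the map $\Psi$ given by
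\[
\mu_k(a,b)=\nu_{k+2}(a,1^k,b).
\]
\end{theorem}

\begin{proof}
First, we show that $\Psi$ takes values in normalised star products. Normalisation is Proposition~\ref{prop:flat}. To prove associativity, put $F_{p,q}=\nu(a,1^p,b,1^q,c)$ for $p,q\ge0$, and $F_{-1,q}=F_{p,-1}=0$. Apply \eqref{eq:WDVV} to the arguments $(a,1^p,b,1^q,c)$, with $i$ the position of $b$. By Proposition~\ref{prop:flat}, the inner operations $\nu(1^j,b)$ and $\nu(b,1^j)$ equal $b$ for $j=1$ and vanish for $j>1$. What is left is
\[
F_{p-1,q}+\mu_q(\mu_p(a,b),c)=F_{p,q-1}+\mu_p(a,\mu_q(b,c)).
\]
When we sum over $p+q=k$, the terms $F$ cancel. The result is the coefficient of $z^k$ in the identity $(a*b)*c=a*(b*c)$.

\smallskip

Next, we show that $\Psi(\Omega(*))=*$ for a normalised star product. For a binary tree $t$ with root vertex $r$, we have $t(*)(a,1^k,b)=a*_{z_r}b$. By \eqref{eq:psi},
\[
\Omega_{k+2}(a,1^k,b)=\sum_{j\ge0}\mu_j(a,b)\,\psi_0^j.
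\]
Since $\psi_0$ is the pull-back of the hyperplane class under the birational map $\calB(k+2)\to\mathbb{P}^k$, the integral of this class is $\mu_k(a,b)$.

\smallskip

It remains to show that $\Psi$ is injective. Suppose that $\Psi(\nu)=\Psi(\nu')$, so that in particular $\nu_2=\nu_2'$. Let $n\ge3$, assume that the two theories agree in arities less than $n$, and put $\delta=\nu_n-\nu_n'$. By hypothesis, $\delta(a,1^{n-2},b)=0$ for all $a,b$. Subtract the equations \eqref{eq:WDVV} of arity $n+1$ for the two theories. Only the terms containing an operation of arity $n$ survive. For $i=2$, we get
\begin{equation}\label{eq:d1}
\delta(a_1a_2,a_3,\ldots,a_{n+1})=\delta(a_1,a_2a_3,a_4,\ldots,a_{n+1})+a_1\delta(a_2,\ldots,a_{n+1}),
\end{equation}
and for $3\le i\le n-1$, we get
\begin{equation}\label{eq:d2}
\delta(\ldots,a_{i-1}a_i,a_{i+1},\ldots)=\delta(\ldots,a_{i-1},a_ia_{i+1},\ldots).
\end{equation}
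Setting $a_{i+1}=1$ in \eqref{eq:d2} shows that two adjacent non-extreme arguments $x,y$ of $\delta$ may be replaced by $xy,1$. Therefore
\[
\delta(a_1,\ldots,a_n)=\delta(a_1,x,1^{n-3},a_n),\qquad\text{where }x=a_2\cdots a_{n-1}.
\]
By \eqref{eq:d1}, applied to $(a_1,x,1^{n-2},a_n)$, this equals
\[
\delta(a_1x,1^{n-2},a_n)-a_1\delta(x,1^{n-2},a_n)=0.
\]
Thus $\nu_n=\nu_n'$, and the theorem follows by induction.
\end{proof}

\begin{remark}
The bijection is compatible with tensor products. At each fixed point, the cup product of the classes $\Omega^T_n$ of two star products restricts to the composite associated with their tensor product over $\k[[z]]$.
\end{remark}

\subsection{Orbits of the Givental group}

\begin{theorem}\label{th:orbits}
Let $A$ be a unital associative algebra. The map $*\mapsto\Omega(*)$ induces a bijection
\[
\{\text{deformations of }A\}\big/\text{gauge equivalence}\ \cong\ \{\text{ncCohFTs with underlying algebra }A\}\big/\calG_A.
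\]
\end{theorem}

\begin{proof}
The map $*\mapsto\Omega(*)$ is surjective by Theorem~\ref{th:main}. By Theorem~\ref{th:gauge}, the formula for $R.\Omega$ therefore defines a group action on these theories, and the map is equivariant. To prove injectivity on orbits, it is enough to show that every deformation $*$ is gauge equivalent to $\Psi(\Omega(*))$.

Left and right $*$-multiplication by $1$ are congruent to the identity modulo $z$, so they are bijective. Hence $(A[[z]],*)$ has a unit $\epsilon$, and $1$ has a $*$-inverse $u$. Both $\epsilon$ and $u$ have constant term $1$. The homotope $a*'b=a*u*b$ is normalised. Since $*$ is its own homotope with respect to $\epsilon$, Proposition~\ref{prop:homotope} gives $\Omega(*')=\Omega(*)$, so $*'=\Psi(\Omega(*))$. Finally, $*'=*^R$ for $R(a)=a*1$.
\end{proof}

\begin{corollary}[Noncommutative Teleman theorem]
If the Hochschild cohomology group $HH^2(A,A)$ vanishes, for instance if $A$ is separable, then every ncCohFT with underlying algebra $A$ is of the form $R.\omega$, where $\omega$ is the topological theory and $R(z)1=1$. For $A=\k^N$, such an element $R$ is unique.
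\end{corollary}

\begin{proof}
Let $\Omega$ be such a theory. By \cite{Ge}, all deformations of $A$ are trivial, so $\Psi(\Omega)=\mu_0^R$ for some $R$. Both $\mu_0$ and $\Psi(\Omega)$ have unit $1$, hence $R(z)1=1$, and $\Omega=R.\omega$. If $R'$ is another such element, then $\mu_0^{R'}=\mu_0^R$ by Theorem~\ref{th:main}. So $R^{-1}R'$ is an automorphism of the algebra $A[[z]]$ congruent to the identity. For $A=\k^N$, it fixes all idempotents and is therefore trivial.
\end{proof}

\begin{corollary}
Let $M$ be a smooth manifold. Consider the ncCohFTs on the algebra $C^\infty(M)$ whose operations are polydifferential, modulo the elements of the Givental group whose coefficients are differential operators. These classes are in bijection with formal Poisson structures $z\pi_1+z^2\pi_2+\cdots$ on $M$, modulo formal diffeomorphisms that start at the identity.
\end{corollary}

\begin{proof}
The maps $\Omega$ and $\Psi$ preserve the class of polydifferential operations, and so do the constructions in the proof of Theorem~\ref{th:orbits}. Thus the classes in question are the gauge equivalence classes of bidifferential star products. These are classified as stated in \cite[Th.~1.1]{Ko}.
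\end{proof}

\subsection{The cyclic structure}

\begin{corollary}\label{cor:cyclic}
The ns operad obtained from $\ncHyperCom$ by adjoining a unit for $\nu_2$ is isomorphic to the operad of normalised star products. In particular, it is cyclic.
\end{corollary}

\begin{proof}
The maps $\Omega$ and $\Psi$ are given by universal linear combinations of composites of the operations. So they are mutually inverse isomorphisms of the categories of algebras, preserving the underlying vector spaces. Comparing free algebras, we get an isomorphism of operads.

The operad of normalised star products has the generators $1$ and $\mu_k$, $k\ge0$, and the relations
\[
\sum_{p+q=k}(\mu_p\circ_1\mu_q-\mu_p\circ_2\mu_q)=0,\qquad\mu_k\circ_11=\delta_{k,0}\id,\qquad\mu_k\circ_21=\delta_{k,0}\id.
\]
Declare all the generators to be cyclically invariant. The rotation sends $\mu_p\circ_1\mu_q$ to $\mu_q\circ_2\mu_p$, and $\mu_p\circ_2\mu_q$ to $\mu_p\circ_1\mu_q$. Hence it changes the sign of the first relation. It exchanges the other two.
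\end{proof}

A symmetric bilinear form on a unital theory is invariant for this cyclic structure if
\[
\langle\nu(a,1^k,b),c\rangle=\langle a,\nu(b,1^k,c)\rangle\qquad\text{for all }k\ge0.
\]

\begin{remark}
Suppose that $A$ is finite-dimensional and that such a form is non-degenerate. Given a ribbon graph $\Gamma$ with legs, place the cyclically invariant tensor $\langle a_1*_{z_v}\cdots*_{z_v}a_{r-1},a_r\rangle$ at each vertex $v$ of valency $r\ge3$, and contract along the edges. In the resulting power series $\Omega_\Gamma$, identifying the variables at the two ends of a non-loop edge $e$ gives $\Omega_{\Gamma/e}$. Thus the equivariant theory extends to piecewise power series on the complexes of ribbon graphs of all genera. We do not claim that these are cohomology classes of compact manifolds.
\end{remark}

\section{Theories without a unit}\label{sec:nonunital}

In this section, we show that the localisation formula accounts for all solutions of the noncommutative WDVV equations. It is even enough to use star products that are linear in $z$.

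\subsection{A pencil of products on the tensor algebra}

Let $(A,\nu)$ be a ncCohFT, and let $\overline{T}(A)=\bigoplus_{n\ge1}A^{\otimes n}$. For an interval $J=\{i,\ldots,j-1\}$ of gaps of a word $w=a_1\otimes\cdots\otimes a_n$, we define its \emph{contraction along $J$} by
\[
\kappa_J(w)=(-1)^{|J|-1}\,a_1\otimes\cdots\otimes\nu(a_i,\ldots,a_j)\otimes\cdots\otimes a_n.
\]
For two words $x,y$ separated by the gap $g$ of $x\otimes y$, we put
\[
x\diamond y=\sum_{J\ni g}\kappa_J(x\otimes y),\qquad x*_zy=x\diamond y+z\,x\otimes y.
\]

\begin{proposition}\label{prop:pencil}
The product $*_z$ on $\overline{T}(A)$ is associative.
\end{proposition}

\begin{proof}
Consider three words $x,y,w$, separated by the gaps $g_1$ and $g_2$. The coefficient of $z^2$ in the associator vanishes, since concatenation is associative. The coefficient of $z$ vanishes, since both
\[
(x\otimes y)\diamond w+(x\diamond y)\otimes w\qquad\text{and}\qquad x\diamond(y\otimes w)+x\otimes(y\diamond w)
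\]
are equal to the sum of the contractions along all intervals containing $g_1$ or $g_2$.

A term of $(x\diamond y)\diamond w$ consists of a contraction along an interval $J$ with $g_1\in J$ and $g_2\notin J$, followed by a contraction involving $g_2$. The terms in which the second operation does not use the output of the first one occur equally in $x\diamond(y\diamond w)$. In each of the other terms, the two contractions together fill an interval $I$ containing $g_1$ and $g_2$. The letters adjacent to $I$ are then replaced by the value of $(-1)^{|I|}\nu_J$, where $\nu_J$ is the composite of two operations $\nu$ in which the inner one occupies the gaps $J\subsetneq I$. So we need, for each $I$, the identity
\[
\sum_{J\subsetneq I,\ g_1\in J,\ g_2\notin J}\nu_J=\sum_{J\subsetneq I,\ g_2\in J,\ g_1\notin J}\nu_J.
\]
It says that the sum $\sum_{g\in J\subsetneq I}\nu_J$ is the same for $g=g_1$ and $g=g_2$. For two adjacent gaps this is \eqref{eq:WDVV}, so the sum does not depend on $g\in I$.
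\end{proof}

\begin{remark}
The relations of the operad $\mathcal{N}$ of M\'arquez \cite[Sec.~3]{Ma} are exactly the equations \eqref{eq:WDVV} for $i=n-1$, for $i=2$, and for the remaining values of $i$. Thus $\mathcal{N}=\ncHyperCom$. The existence of two compatible associative products on $\overline{T}(A)$ also follows from his structure theorem for compatible associative bialgebras.
\end{remark}

\subsection{The embedding theorem}

We extend $*_z$ to a normalised star product on $T(A)=\k1\oplus\overline{T}(A)$ by adjoining a unit.

\begin{theorem}\label{th:embedding}
For every ncCohFT $(A,\nu)$, the inclusion of $A$ into the unital theory $(T(A),\Omega(*))$ is a morphism of $\ncHyperCom$-algebras. Thus every solution of \eqref{eq:WDVV} is given by the formula \eqref{eq:loc}.
\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_n\in A$ and $w=a_1\otimes\cdots\otimes a_n$. In the part of degree $n-2$ of $t(*)(a_1,\ldots,a_n)$, one vertex $r$ of $t$ carries $\diamond$, and all the others carry concatenation. This produces the contractions along the intervals that contain $r$ and lie in the subtree with root $r$. These are the intervals $J$ with $r_t(J)=r$. Therefore this part equals
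\[
\sum_J\kappa_J(w)\prod_{g\ne r_t(J)}z_g.
\]
Consider the following polynomial in the classes $z_g$ and $h_J$:
\[
P_J=\frac{\prod_{g\in J}z_g-\prod_{g\in J}(z_g-h_J)}{h_J}\ \prod_{g\notin J}z_g.
\]
Its restriction to $t$ is $\prod_{g\ne r_t(J)}z_g$. So the part of degree $n-2$ of $\Omega_n^T(*)(a_1,\ldots,a_n)$ is $\sum_JP_J\,\kappa_J(w)$. In ordinary cohomology, $P_J$ vanishes for $J\ne\Gap(n)$, and $P_{\Gap(n)}$ becomes $(-\psi_0)^{n-2}$. The integral is therefore $(-1)^n\kappa_{\Gap(n)}(w)=\nu_n(a_1,\ldots,a_n)$.
\end{proof}

\section{A recognition principle for the brick operad}\label{sec:recognition}

In this section, we lift Theorem~\ref{th:main} from homology to spaces. We present the brick operad as the homotopy orbits of a simpler operad, and show that unital algebras over the latter are homotopes.

\subsection{Homotopy theory of nonsymmetric operads}

From now on, an operad is a ns operad in spaces, with components in all arities $n\ge0$. We work in the $\infty$-category presented by simplicial, or equivalently topological, operads with aritywise weak equivalences. Limits, colimits, fibres and mapping spaces are derived unless they are called strict. A \emph{monomorphism} of spaces is an equivalence onto a union of components.

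We denote by $\uAs$ the operad of monoids, by $\As$ the operad of semigroups, and by $\calF(M)$ the free operad on a space $M$ placed in arity $0$. We use three results of Muro.
\begin{itemize}
\item[(M1)] The model category of simplicial operads is left proper \cite[Cor.~1.12]{Mu1}.
\item[(M2)] The map $\As\to\uAs$ is an epimorphism: for every operad $\calE$, the map $\Map(\uAs,\calE)\to\Map(\As,\calE)$ is a monomorphism \cite[Th.~1.2]{Mu3}.
\item[(M3)] Let $\calP$ be a simplicial operad. Let $X$ be a fibrant and cofibrant object of a combinatorial simplicial monoidal model category that has a cofibrant unit and satisfies the monoid axiom. Then $\Map(\calP,\End_X)$ is the fibre over $X$ of the forgetful map from the classifying space of weak equivalences of $\calP$-algebras to that of objects \cite[Th.~4.6]{Mu2}. This extends a theorem of Rezk \cite{Re}.
\end{itemize}
We call a map $\As\to\calE$ \emph{unital} if it extends to $\uAs$. When $\calE$ is the endomorphism operad of an object of a monoidal $\infty$-category, this means that the product has a two-sided unit up to homotopy \cite[Sec.~5.4.3]{Lu}.

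\begin{proposition}\label{prop:intertwine}
Let $f,g\colon\calP\to\calE$ be strict maps of simplicial operads. Suppose that there is a vertex $\phi\in\calE(1)$ in the component of the identity such that $\phi\circ g(x)=f(x)\circ(\phi,\ldots,\phi)$ for all $x$. Then $f$ and $g$ are homotopic.
\end{proposition}

\begin{proof}
We may assume that $\calE$ is fibrant. Consider simplicial presheaves on the monoidal envelope of $\calE$, that is, right $\calE$-modules, with the projective model structure and Day convolution. The unit and all tensor products of representable presheaves are representable. Tensoring a generating trivial cofibration with arbitrary objects gives an objectwise trivial cofibration. Hence (M3) applies to the presheaf $X$ represented by the generating object, for which $\End_X=\calE$.

The element $\phi$ is a weak equivalence of $\calP$-algebras $(X,g)\to(X,f)$. It defines a path whose image in the classifying space of objects is the loop given by the homotopy class of $\phi\colon X\to X$. This loop is trivial, so $f$ and $g$ lie in the same component of the fibre.
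\end{proof}

\subsection{Brick manifolds as homotopy orbits}

For a space $M$, let $\As_M$ be the operad with $\As_M(0)=\emptyset$ and $\As_M(n)=M^{\Gap(n)}$ for $n\ge1$, whose compositions come from the identification of gaps in Section~\ref{sec:brick}; see \cite[Sec.~3.1]{DSV}. Its algebras have products $\cdot_m$, $m\in M$, that satisfy
\[
(a\cdot_mb)\cdot_{m'}c=a\cdot_m(b\cdot_{m'}c).
\]
This construction is functorial in $M$, and $\As_{\mathrm{pt}}=\As$. In particular, a topological group $G$ acts on $\As_G$ by left translation.

\begin{definition}
The \emph{brick operad of $G$} is the colimit $\calB_G=(\As_G)_{hG}$ of this action, computed in operads. A map $\calB_G\to\calE$ is \emph{unital} if its restriction along $\As\to\As_G\to\calB_G$ is unital. Here the first arrow is given by a point of $G$; all points give homotopic composites.
\end{definition}

The next statement is a variant of the conjecture of \cite[Sec.~7.4]{DSV}, which was modelled on the theorem of Drummond-Cole \cite{DC}. We need it only as a tool.

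\begin{proposition}\label{prop:orbits}
The operad $\calB_{S^1}$ is equivalent to the complex brick operad $\calB$, and $\calB_{\{\pm1\}}$ is equivalent to the operad of real points of $\calB$.
\end{proposition}

\begin{proof}
We treat $G=S^1$; the real case is identical. Let $K(n)\subset\calB(n)$ be the set of points all of whose lines are spanned by non-negative vectors. These sets form a suboperad $K$, and the moment map identifies $K(n)$ with the associahedron \cite[Sec.~4.1--4.2]{Fu}. Put $\calO=K\times\As_G$, with $G$ acting on the second factor. The projection $\calO\to\As_G$ is an equivariant weak equivalence. The torus action gives maps
\[
q\colon\calO(n)=K(n)\times G^{\Gap(n)}\to\calB(n),\qquad q(x,\gamma)=\gamma x.
\]
They form a map of operads, since the compositions of $\calB$ are equivariant. This map is $G$-invariant, since the diagonal acts trivially. We claim that it induces an equivalence $\calO_{hG}\to\calB$.

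For $\calP=\calO$ or $\calP=\calB$, let $\calP^{(n)}$ be the suboperad generated by the components of arity at most $n$, and let $\partial\calP(n)=\calP^{(n-1)}(n)$. Thus $\partial\calO(n)=\partial K(n)\times G^{\Gap(n)}$, and $\partial\calB(n)$ is the complement of the open orbit. By the description of orbits in Section~\ref{sec:brick}, $\calP$ is freely generated, as an operad in sets, by the sets $\calP(n)\setminus\partial\calP(n)$, $n\ge2$. Consequently, $\calP^{(n)}$ is the strict pushout of $\calP^{(n-1)}$ along the map of free operads induced by $\partial\calP(n)\subset\calP(n)$. Indeed, in each arity the comparison map is a continuous bijection from a compact space to a Hausdorff one. As $(\calP(n),\partial\calP(n))$ is a CW pair, this is also a homotopy pushout.

For $n\ge2$, the group $G$ acts freely on $\calO(n)$, and $q$ identifies the interior of $\calO(n)/G$ with the open orbit. Hence the square
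\[
\xymatrix{\partial\calO(n)/G\ar[r]\ar[d]&\calO(n)/G\ar[d]\\ \partial\calB(n)\ar[r]&\calB(n)}
\]
is a homotopy pushout whose top row consists of homotopy orbits. Homotopy orbits commute with pushouts and with the free operad functor. It follows by induction on $n$, starting from the initial operad, that $(\calO^{(n)})_{hG}\to\calB^{(n)}$ is an equivalence. We conclude by passing to the colimit over $n$.
\end{proof}

Under this equivalence, the map $\As\to\calB_{S^1}$ becomes the inclusion $K\subset\calB$ of the Stasheff operad.

\subsection{Homotopes up to homotopy}

An algebra over $\As\sqcup\calF(M)$ is a semigroup with a map $u$ from $M$. The formula $a\cdot_mb=a\,u(m)\,b$ defines a map of operads
\[
\eta\colon\As_M\to\As\sqcup\calF(M),
\]
which is natural in $M$. The strict coproduct here is a derived one, by (M1).

Choose a base point $0\in M$, and let $\calQ=\uAs\sqcup_{\calF(0)}\calF(M)$ be the operad of monoids with a pointed map $u$ from $M$. Again the strict pushout is a derived one. In $\calQ$, the product $a\,u(0)\,b$ is the product of the monoid. So $\eta$ induces a map of operads under $\uAs$,
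\[
p\colon\calP=\As_M\sqcup_{\As}\uAs\to\calQ.
\]

\begin{proposition}\label{prop:hhomotope}
The map $p$ is an equivalence.
\end{proposition}

\begin{proof}
Factor $\As\to\uAs$ into a cofibration $\As\to\calU$ and a trivial fibration, so that all the spaces $\calU(n)$ are contractible. By (M1), we may take for $\calP$ the strict pushout $\As_M\sqcup_{\As}\calU$. The map $i\colon\As_M\to\calP$ is an epimorphism, being a pushout of the epimorphism of (M2).

Choose a vertex $e\in\calU(0)$, and write $\cdot$ for $\cdot_0$. Let $\widetilde\calQ$ be the strict pushout $\calU\sqcup_{\calF(0)}\calF(M)$, where $0$ is sent to $e\cdot e$. The projection $\pi\colon\widetilde\calQ\to\calQ$ is a weak equivalence by (M1). Define a strict map $\sigma\colon\widetilde\calQ\to\calP$ by the canonical map on $\calU$ and by $u(m)\mapsto e\cdot_me$. Then $p\sigma=\pi$, so $\sigma\pi^{-1}$ is a right inverse of $p$.

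Let $\widetilde\eta\colon\As_M\to\widetilde\calQ$ be the map induced by $\eta$, so that $\pi\widetilde\eta=pi$. The strict map $\sigma\widetilde\eta\colon\As_M\to\calP$ is given by the products
\[
a\bullet_mb=a\cdot e\cdot_me\cdot b.
\]
The unary operation $\phi(a)=e\cdot a\cdot e$ comes from $\calU(1)$, so it lies in the component of the identity. The relations of $\As_M$ hold strictly in $\calP$, and they give
\[
\phi(a\bullet_mb)=e\cdot a\cdot e\cdot_me\cdot b\cdot e=\phi(a)\cdot_m\phi(b).
\]
Since $\As_M$ is generated by binary operations, Proposition~\ref{prop:intertwine} shows that $\sigma\widetilde\eta\simeq i$. Thus $\sigma\pi^{-1}p\,i\simeq i$. As $i$ is an epimorphism, $\sigma\pi^{-1}p$ is homotopic to the identity.
\end{proof}

Now fix an operad $\calE$, and write $Y=\calE(0)$. Let $S(M)\subset\Map(\As_M,\calE)$ be the union of the components on which the restriction along every point of $M$ is unital. This is a contravariant functor of $M$, and $S(\mathrm{pt})=\Map(\uAs,\calE)$ by (M2). Taking the unit of each product $\cdot_m$ gives a natural map
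\[
S(M)\to\Map(M,S(\mathrm{pt}))\to\Map(M,Y)=Y^M.
\]
The next result says that mutually associative products with the same unit coincide, in a homotopy coherent way.

\begin{proposition}\label{prop:cartesian}
For every non-empty space $M$, the square induced by $M\to\mathrm{pt}$,
\[
\xymatrix{S(\mathrm{pt})\ar[r]\ar[d]&S(M)\ar[d]\\ Y\ar[r]&Y^M,}
\]
is cartesian.
\end{proposition}

\begin{proof}
Choose a base point $0\in M$. Restricting to it and taking units gives a map
\[
\theta\colon S(M)\to S(\mathrm{pt})\times_YY^M.
\]
We first show that $\theta$ is a monomorphism. This can be checked on the fibre over each $\alpha\in S(\mathrm{pt})$.

The structure $\alpha$ makes $Y$ a homotopy associative $H$-space with a unit $1$. Together with $\eta$, it also gives a map $Y^M\to\Map(\As_M,\calE)$, natural in $M$. Let $W\subset Y$ be the union of the components of those $u$ for which the homotope $a\,u\,b$ is unital, and let $\iota\colon W\to S(\mathrm{pt})\to Y$ assign to $u$ the unit of this homotope. By Proposition~\ref{prop:hhomotope}, the fibre of $\Map(\As_M,\calE)\to\Map(\As,\calE)$ over $\alpha$ is identified, by taking homotopes, with the space $\Map_*(M,Y)$ of pointed maps. So the fibre of $S(M)$ is $\Map_*(M,W)$. By naturality of $\eta$, the map $\theta$ restricts on it to the composition with $\iota$,
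\[
\Map_*(M,W)\to\Map_*(M,Y).
\]
Apply the two unit homotopies of the homotope to the element $1$. They show that the maps $u\mapsto\iota(u)\,u$ and $u\mapsto u\,\iota(u)$ on $W$ are homotopic to the constant map $1$. Hence $W$ and $\iota(W)$ lie in the group-like $H$-space of invertible components of $Y$, and $\iota$ is homotopic to the restriction of its inversion map. Therefore $\iota$ is a monomorphism, and so is $\theta$.

Now pull $\theta$ back along the map $Y\to Y^M$ given by constants. We obtain a monomorphism
\[
S(M)\times_{Y^M}Y\to S(\mathrm{pt}).
\]
Its composite with the comparison map $S(\mathrm{pt})\to S(M)\times_{Y^M}Y$ is induced by $\mathrm{pt}\to M\to\mathrm{pt}$, so it is the identity. A monomorphism with a section is an equivalence, and hence the comparison map is one as well.
\end{proof}

\subsection{The recognition principle}

\begin{theorem}\label{th:recognition}
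For every topological group $G$ and every operad $\calE$, the space of unital maps $\calB_G\to\calE$ is naturally equivalent to
\[
\Map\big(BG,\Map(\uAs,\calE)\big)\times_{\Map(BG,\,\calE(0))}\calE(0),
\]
the space of $BG$-families of maps $\uAs\to\calE$ with constant unit. In particular, this holds for the complex brick operad with $BG=\mathbb{CP}^\infty$, and for the real brick operad with $BG=\mathbb{RP}^\infty$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cartesian} to $M=G$. The square is $G$-equivariant, with the trivial action on its left column. We have $(Y^G)^{hG}\simeq Y$, so taking homotopy fixed points gives a cartesian square
\[
\xymatrix{\Map(BG,S(\mathrm{pt}))\ar[r]\ar[d]&S(G)^{hG}\ar[d]\\ \Map(BG,Y)\ar[r]&Y,}
\]
whose bottom arrow is evaluation at the base point. The space $S(G)^{hG}$ is the union of the components of $\Map(\As_G,\calE)^{hG}=\Map(\calB_G,\calE)$ lying over $S(G)$. This is the space of unital maps.

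The inclusion of constant maps $Y\to\Map(BG,Y)$ is a section of the bottom arrow. Pulling back along it, we obtain
\[
\Map(BG,S(\mathrm{pt}))\times_{\Map(BG,Y)}Y\simeq S(G)^{hG}\times_YY=S(G)^{hG}.
\]
The last assertion follows from Proposition~\ref{prop:orbits}.
\end{proof}

For an endomorphism operad, this is the equivalence \eqref{eq:recognition}. It applies in particular to chain complexes and to spectra. For spaces, it takes the following form.

\begin{corollary}
Let $X$ be a connected space. A unital action of the complex brick operad on $X$ is equivalent to the following data: a point of $X$, a fibration over $\mathbb{CP}^\infty$ with connected fibres and a section, and a fibrewise pointed equivalence between its fibrewise loop space and $\mathbb{CP}^\infty\times X$.
\end{corollary}

\begin{proof}
By the recognition principle for loop spaces \cite{St}, \cite[Sec.~5.2.6]{Lu}, the space of $E_1$-structures on a connected pointed space $X$ is the space of connected pointed spaces $Z$ with a pointed equivalence $\Omega Z\simeq X$. A map from $\mathbb{CP}^\infty$ to this space is a fibration as in the statement. It remains to apply Theorem~\ref{th:recognition}.
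\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D.~Anderson and W.~Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge University Press, 2024.

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz, and D.~Sternheimer, \emph{Deformation theory and quantization I}, Ann. Physics \textbf{111} (1978).

\bibitem{DHSS} V.~Dotsenko, E.~Hoefel, S.~Shadrin, and G.~Solomadin, \emph{Operads of moduli spaces of points in $\mathbb{C}^d$ revisited}, arXiv:2509.20331.

\bibitem{DKL} V.~Dotsenko, A.~Keilthy, and D.~Lyskov, \emph{Reconnectads}, arXiv:2211.15754.

\bibitem{DST} V.~Dotsenko, S.~Shadrin, and P.~Tamaroff, \emph{Generalized cohomological field theories in the higher order formalism}, Comm. Math. Phys. \textbf{399} (2023).

\bibitem{DSV} V.~Dotsenko, S.~Shadrin, and B.~Vallette, \emph{Toric varieties of Loday's associahedra and noncommutative cohomological field theories}, J. Topol. \textbf{12} (2019), arXiv:1510.03261.

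\bibitem{DC} G.~C. Drummond-Cole, \emph{Homotopically trivializing the circle in the framed little disks}, J. Topol. \textbf{7} (2014).

\bibitem{Es} L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{Ge} M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. \textbf{79} (1964).

\bibitem{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003).

\bibitem{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem{Lo} J.-L. Loday, \emph{Realization of the Stasheff polytope}, Arch. Math. \textbf{83} (2004).

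\bibitem{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Ma} S.~M\'arquez, \emph{Compatible associative bialgebras}, Comm. Algebra \textbf{46} (2018), arXiv:1711.04080.

\bibitem{Mu1} F.~Muro, \emph{Homotopy theory of non-symmetric operads II: change of base category and left properness}, Algebr. Geom. Topol. \textbf{14} (2014), arXiv:1304.6641.

\bibitem{Mu2} F.~Muro, \emph{Moduli spaces of algebras over non-symmetric operads}, Algebr. Geom. Topol. \textbf{14} (2014), arXiv:1112.5146.

\bibitem{Mu3} F.~Muro, \emph{Homotopy units in $A$-infinity algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016), arXiv:1111.2723.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Relations on $\overline{\mathcal{M}}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{Pa} S.~Payne, \emph{Equivariant Chow cohomology of toric varieties}, Math. Res. Lett. \textbf{13} (2006).

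\bibitem{Po} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), no.~6.

\bibitem{Re} C.~Rezk, \emph{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

\bibitem{St} J.~Stasheff, \emph{Homotopy associativity of $H$-spaces I, II}, Trans. Amer. Math. Soc. \textbf{108} (1963).

\bibitem{Te} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\end{thebibliography}

\end{document}
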